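\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\b}{\partial}
\newcommand{\h}{\hbar}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Orbifold quantum D-modules of weighted complete intersections and a random parking process}
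\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry out explicitly the Birkhoff factorization for the hypergeometric operator of any quasismooth complete intersection in weighted projective space, with no convexity or Fano hypothesis. The entries of the resulting quantum multiplication matrix, and the coefficients of the mirror map, are survival probabilities in a parking process on the exponents of the operator. For Fano hypersurfaces we also give a residue formula for all three-point functions of ambient classes, and we determine exactly when the ``small cell'' method of Guest and Sakai reaches the correct basis.
\end{abstract}

\section{Introduction}\label{intro}

According to a conjecture of Corti and Golyshev (see \cite{CG}, \cite{GS}), the orbifold quantum cohomology of a quasismooth complete intersection
\[
X=\{g_1=g_2=\cdots=0\}\subseteq\P(w_0,\dots,w_n),\qquad \deg g_j=d_j,
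\]
should be encoded in one hypergeometric operator. List the fractions $m/w_i$ and the fractions $m/d_j$ in $[0,1)$, cancel the entries common to the two lists, and call the remaining ones $\alpha$ and $\beta$ respectively. The operator is
\[
T=\prod_\alpha\h(\b-\alpha)-\Big(\prod_\beta\h(\b-\beta)\Big)Q,
\qquad \b=q\frac d{dq},\quad Q=\frac{\prod d_j^{d_j}}{\prod w_i^{w_i}}\,q.
\]

For weighted projective space itself, the matrix of quantum multiplication by the hyperplane class has one nonzero entry in each column. Coates, Corti, Lee and Tseng proved this in \cite{CCLT}. Guest and Sakai recovered the matrix, the grading and the pairing from the D-module of $T$ (Theorem 3.3 and section 4 of \cite{GS}). They also proposed a procedure for Fano hypersurfaces, depending on three hypotheses (H1)--(H3). They verified these for $X^3\subseteq\P(1,1,1,2)$, and asked when the procedure works.

The cubic threefold shows what a general formula has to explain. Here $Q=27q$, and the quantum corrections in the matrix are $6q$, $15q$, $6q$ and $36q^2$, that is,
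\[
\tfrac29Q,\quad \tfrac59Q,\quad \tfrac29Q,\quad (\tfrac29)^2Q^2 .
\]
Release two Brownian particles at the points $\beta=\frac13,\frac23$, and stop them when they reach $0$ or $1$. Then $\frac29,\frac59,\frac29$ are the probabilities that none, one or both of them stop at $1$.

A good deal is now known about the geometry. In the convex case Iritani described the ambient quantum D-module by hypergeometric generators attached to the twisted sectors \cite{Ir}. Wang \cite{Wa} and Zhou \cite{Zh} proved mirror theorems without convexity; see also \cite{We}, \cite{HS}, \cite{Gu}. Wang recovered the above example $X^3$ in this way, and Janda, Sultani and Zhou gave an algorithm for the invariants of Calabi--Yau threefolds \cite{JSZ}. To get structure constants from these theorems one must still perform a Birkhoff factorization in each case. For hypersurfaces in ordinary projective space there are the recursions and residue formulae of Jinzenji \cite{Ji} and the algorithm of Sakai \cite{Sa}.

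Our first and main goal is a single formula of the above probabilistic kind for every $X$, whether Fano, Calabi--Yau or of general type (Theorem \ref{main}). It gives the matrix on the whole orbifold cohomology, and it reduces to Theorem 3.3 of \cite{GS} when there are no equations. It also shows that every ambient entry permitted by degree and monodromy is strictly positive. The formula appears to be new even for smooth hypersurfaces.

The second goal is to find the products which this matrix does not determine. For Fano hypersurfaces we express all three-point functions of ambient classes by residues of rational functions of one variable (Theorem \ref{product}). We do not compute general three-point functions with two or more primitive insertions.

The third goal is to answer the question of Guest and Sakai. The D-module of a Fano $X$ always has a basis of the kind they seek (Proposition \ref{module}). In their setting, however, a gauge transformation of the shape (H3) reaches this basis if and only if all $w_i=1$ or $d<2\max w_i$ (Theorem \ref{cell}).

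The process is a version of the one-dimensional growth model of Diaconis and Fulton \cite{DF}, which is known to compute mixed Eulerian numbers (see \cite{NT}). It was suggested by the second differences which occur both there and in the Chow rings of Jinzenji's quasimap spaces \cite{JS}. Our height function is the zigzag function familiar from the Hodge numbers of hypergeometric equations \cite{CG}, \cite{SY}.

\section{Notation for orbifold cohomology and for the exponents}\label{notation}

We regard $X$ as a smooth stack of dimension $N\ge1$. Quasismoothness means that the $dg_j$ are independent on the affine cone away from its vertex. The set of equations may be empty. Put
\[
\iota=\sum w_i-\sum d_j,\qquad \delta=\frac{\prod d_j}{\prod w_i},\qquad
l=\operatorname{lcm}(w_0,\dots,w_n),
\]
and for $x\in\Q$ put
\[
u(x)=\#\{i\mid w_ix\in\Z\}-\#\{j\mid d_jx\in\Z\},\qquad
\kappa(x)=\frac{\prod d_j^{\up{d_jx}}}{\prod w_i^{\up{w_ix}}}.
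\]

Let $\P_x\subseteq\P(w)$ be the coordinate subspace with coordinates $z_i$, $w_ix\in\Z$. The sector of $X$ belonging to $e^{-2\pi\sqrt{-1}x}$ is $X_x=X\cap\P_x$. Taking invariant parts of the $dg_j$ shows that $X_x$ is cut out transversally by the $g_j$ with $d_jx\in\Z$ (cf.\ section 2.2 of \cite{JSZ}). Thus it is nonempty exactly when $u(x)>0$, and then it has dimension $u(x)-1$. Its unit class $\one_x$ has age
\[
\age\one_x=\sum\up{w_ix}-\sum\up{d_jx}-\iota x\ \ge0 .
\]

Let $H$ be the orbifold cohomology, and let $p=c_1(\mathcal O(1))$. The \emph{ambient part} $A\subseteq H$ is spanned by the classes $\one_xp^\nu$. Their only nonzero pairings are
\[
(\one_xp^\nu,\one_{-x}p^{u(x)-1-\nu})=\prod_{d_jx\in\Z}d_j\Big/\prod_{w_ix\in\Z}w_i .
\]
We have $H=A\oplus A^\perp$. By the Lefschetz theorem the \emph{primitive part} $A^\perp$ lies in the middle degree of each sector, so it is killed by cup product with $p$. Our degrees are half of those in \cite{GS}: $\deg p=\deg\h=1$ and $\deg q=\iota$. Curves are weighted by $q^k$, where $k$ is their degree against $p$.

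Next we arrange the exponents of $T$ periodically along the line. At each $x$ with $u(x)>0$ we place $u(x)$ \emph{holes} $(x,0)<\dots<(x,u(x)-1)$. At each $x$ with $u(x)<0$ we place $-u(x)$ \emph{particles}. Read from left to right, these \emph{letters} form a doubly infinite \emph{word}. A letter $c$ has a position $x_c$, and a sign $\eps_c$ which is $1$ for a hole and $-1$ for a particle. We write $o$ for the hole $(0,0)$.

A \emph{cut} is a gap between consecutive letters. The \emph{height} $h(v)$ of a cut $v$ is zero just before $o$, and increases by $\eps_c$ on passing a letter $c$. The height $h(a)$ of a hole $a$ is that of the cut just before it. To $a=(x,\nu)$ we attach the class
\[
\phi_a=\kappa(x)\,q^x\,\one_xp^\nu
\]
and the holes $a+1=(x+1,\nu)$ and $a^*=(-x,u(x)-1-\nu)$. The map $a\mapsto a^*$ comes from a reflection of the whole word.

\begin{lemma}\label{sym} $ $

\noindent(1) If $a=(x,\nu)$, then $h(a)=\iota x+\age\one_x+\nu=\deg\phi_a$.

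\noindent(2) $\phi_{a+1}=Q\phi_a$ and $h(a)+h(a^*)=N$.

\noindent(3) $(\phi_a,\phi_b)=\delta Q^k$ if $b=a^*+k$ with $k\in\Z$, and $(\phi_a,\phi_b)=0$ otherwise.
\end{lemma}

\begin{proof}
The number of multiples of $1/w$ in $[x,y)$ is $\up{wy}-\up{wx}$. Hence $h(a)=\sum\up{w_ix}-\sum\up{d_jx}+\nu$, which is (1). For (2) and (3), note that $\up y+\up{-y}$ is $0$ for $y\in\Z$ and $1$ otherwise, and that $u(0)=N+1$.
\end{proof}

\section{Structure constants as probabilities: statement of results}\label{results}

Take a finite segment of the word with more holes than particles. Choose any particle, say at position $z$. Let $c,c'$ be the nearest holes of the segment to its left and right, at positions $x,y$. Delete the particle together with
\[
\text{$c$, with probability }\frac{y-z}{y-x},\qquad
\text{or $c'$, with probability }\frac{z-x}{y-x}.
\]
If there are holes on one side only, delete the particle together with the nearest one. Repeat until no particles remain. In other words, the particles perform Brownian motion one after another, and each parks in the first vacant hole that it meets. The holes left over are said to \emph{survive}.

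\begin{definition}
For holes $a<b$ with $h(b)=h(a)+1$, let $\pi(a,b)$ be the probability that both $a$ and $b$ survive in the segment from $a$ to $b$ inclusive.

For a cut $v$ and a hole $b>v$ with $h(b)=h(v)$, let $\rho(v,b)$ be the probability that $b$ survives in the segment from $v$ to $b$ inclusive. When $v$ is just before a hole $a$, we write $\rho(a,b)$.
\end{definition}

Exactly two holes survive in the first segment, and exactly one in the second. Neither probability depends on the order in which the particles are chosen; this familiar property will come out of the proof of Proposition \ref{prob}. We have $0<\pi(a,b)\le1$, because at each stage one of the two available holes differs from $a$ and $b$.

Define
\[
\tau=\sum_{h(b)=1,\ x_b>0}\frac{\pi(o,b)}{x_b}\,\phi_b,\qquad
\tilde p=p+\b\tau,\qquad
B_a=\sum_{b\ge a,\ h(b)=h(a)}\rho(a,b)\,\phi_b .
\]
Sums over holes of a fixed height are finite if $\iota\ne0$. If $\iota=0$, the sums which occur are Laurent series in $q^{1/l}$. We write $\circ$ for the orbifold quantum product of Gromov--Witten theory at the point $\tau$. Since $\tau$ has degree $1$, the Euler vector field at this point is $\iota\tilde p$.

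\begin{theorem}\label{main}
Let $X$ be any quasismooth weighted complete intersection of positive dimension.

\noindent(1) For every hole $a$,
\[
\tilde p\circ\phi_a=\sum_{b>a,\ h(b)=h(a)+1}\pi(a,b)\,\phi_b .
\]

\noindent(2) $\tilde p\circ B_a=B_{a'}$, where $a'$ is the first hole after $a$ of height $h(a)+1$. If there is no such hole, the product is zero.

\noindent(3) $\tilde p\circ A^\perp=0$.
\end{theorem}

If there are no particles, then $\tau=0$, and (1) says that $p$ sends each $\phi_a$ to the next one. This is Theorem 3.3 of \cite{GS}. If $X$ is Fano ($\iota>0$) and all twisted sectors have age at least $1$, then Lemma \ref{sym} shows that $\tau=0$ for $\iota\ge2$, and that $\tau$ is a multiple of $q\cdot1$ for $\iota=1$. In these cases $\circ$ is the small quantum product. In general the shift to $\tau$ cannot be avoided (Example \ref{curve}).

In the Fano case every hole after $o$ has positive height, so $B_o=1$. Part (2) then identifies the source of the failure of cyclicity observed in \cite{GS}.

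\begin{corollary}\label{jordan}
Let $\iota>0$. The nonzero eigenvalues of $\tilde p\,\circ$ are the $\iota$-th roots of $Q$, and they are simple. The dimension of its kernel on $A$ is the number of holes in $[0,1)$ which directly follow a particle. The powers of $\tilde p$ span $A\otimes\C[q^{\pm1/l}]$ if and only if there are no particles or no twisted sectors.
\end{corollary}

\begin{proof}
The $k$-th iterate of $a\mapsto a'$ sends $a$ to the first later hole of height $h(a)+k$. For large $k$ this is the first hole of that height in the whole word. Modulo translation such holes form one cycle of length $\iota$, which gives the eigenvalues.

If $b$ directly follows a hole $a$, then $b=a'$. If $b$ directly follows a particle, the cut before that particle has height $h(b)+1$. A hole of height $h(b)$ then lies between $b$ and any earlier hole of height $h(b)-1$, so $b$ is not of the form $a'$. This gives the dimension of the cokernel, hence of the kernel.

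Suppose that there are particles and that the powers of $\tilde p$ span. Then the holes which directly follow a particle are precisely the translates of $o$. By reflection the last hole at $0$ is followed by a particle, so the next hole is $o+1$, and there are no twisted sectors. The converse is clear.
\end{proof}

To describe the remaining products, fix holes $a,b,c$, with second coordinates $\nu_a,\nu_b,\nu_c$. For a positive integer $w$ put
\[
G_w(s)=\prod_{m\le -wx_c}\big(s-\tfrac mw\big)\Big/\prod_{m<\up{wx_a}+\up{wx_b}}\big(s-\tfrac mw\big).
\]
Here $m\in\Z$, and all but finitely many factors cancel.

\begin{theorem}\label{product}
Let $X$ be a quasismooth Fano hypersurface of degree $d$, and let $x_a,x_b\ge0$. The ambient component of $B_a\circ B_b$ is a $\C$-linear combination of the $\phi_e$ with $h(e)=h(a)+h(b)$. It is determined by
\[
(B_a\circ B_b,B_c)=\delta\sum_{x:\ u(x)>0}\ \Res_{s=x}\ s^{\nu_a+\nu_b+\nu_c}\frac{G_d(s)}{\prod_iG_{w_i}(s)},
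\]
which holds whenever $h(a)+h(b)+h(c)=N$.
\end{theorem}

The condition $x_a,x_b\ge0$ is no restriction, since $B_{a+1}=QB_a$. Both theorems will be proved in section \ref{gw}.

\begin{example}\label{corti} $X^3\subseteq\P(1,1,1,2)$

Put $r=\frac12q^{1/2}$, so that $Q=27r^2$. The particles in $[0,1]$ are at $\frac13$ and $\frac23$, and the first holes are as follows:
\[
\begin{array}{c|cccccc}
a&(0,0)&(0,1)&(0,2)&(\frac12,0)&(1,0)&(1,1)\\ \hline
h(a)&0&1&2&2&2&3\\
\phi_a&1&p&p^2&9r\one_{\frac12}&27r^2&27r^2p
\end{array}
\]
To find $\pi((0,1),(1,0))$, for instance, move the particle at $\frac23$ first. It must park at $\frac12$, which has probability $\frac23$. The other particle must then reach $0$ before $1$, which again has probability $\frac23$. In this way we obtain
\begin{align*}
p\circ p&=p^2+\tfrac13\cdot9r\one_{\frac12}+\tfrac49\cdot27r^2=p^2+3r\one_{\frac12}+12r^2,\\
p\circ p^2&=\tfrac49\cdot27r^2p=12r^2p,\qquad
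p\circ\one_{\frac12}=\tfrac13\cdot\tfrac{27r^2}{9r}\,p=rp .
\end{align*}

Now take $a=b=(\frac12,0)$ and $c=(-\frac32,0)$. Then $B_a=9r(\one_{\frac12}+2r)$ and $B_c=Q^{-2}B_a$. The rational function in Theorem \ref{product} is $(s-\frac43)/\big((s-1)(s-\frac32)\big)$, so $(B_a\circ B_a,B_a)=\frac32Q^2$. As $(\one_{\frac12},\one_{\frac12})=\frac12$, this gives
\[
(\one_{\frac12}\circ\one_{\frac12},\one_{\frac12})=\tfrac32r-3r=-\tfrac32r .
\]
This is the invariant which Example 5.2 of \cite{GS} has to take from Corti's geometric calculation. \qed
\end{example}

\begin{example} $X^5\subseteq\C P^4$

Here $\pi(o,(1,1))$ is the probability that exactly one of four particles released at $\frac15,\dots,\frac45$ reaches $1$ before $0$. It equals $\frac{154}{625}$. Since $Q=5^5q$, we obtain the well known first term $\tau=770\,q\,p+\cdots$ of the mirror map. \qed
\end{example}

\begin{example}\label{curve} $X^3\subseteq\P(1,1,2)$

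This curve is isomorphic to $\P(1,2)$, so small quantum multiplication by $p$ has three distinct eigenvalues. By Corollary \ref{jordan}, the matrix obtained from $T$ has a double eigenvalue. Thus the twisted component of $\tau$ cannot be omitted. \qed
\end{example}

\section{Direct approach from the differential operator}\label{direct}

No Gromov--Witten theory is used in this section. Put $t=p/\h$ and $[a]=\h^{-h(a)}q^{p/\h}\phi_a$. Then
\[
[(x,\nu)]=t^\nu[(x,0)],\qquad \b[a]=(x_a+t)[a],\qquad [a+1]=Q\h^{-\iota}[a].
\]
Let $V$ be the space of formal sums $\sum\lambda_a[a]$, with $\lambda_a\in\C$ and positions bounded below. We also write $f\in V$ as $\sum_xf_x(t)[(x,0)]$, where $x$ runs over the positions of holes and $f_x\in\C[t]/(t^{u(x)})$.

\medskip\noindent{\em 1. Two opposite filtrations}

For each cut $v$ define $I_v\in V$ by
\[
(I_v)_x=t^{\nu}\prod_{c>v,\ x_c<x}(t+x-x_c)^{-\eps_c},
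\]
where $\nu$ is the number of holes at $x$ which lie before $v$. If $c$ is the letter between consecutive cuts $v<v'$, then
\begin{equation}\label{step}
I_{v'}=(\b-x_c)^{\eps_c}I_v .
\end{equation}
(For a particle, $\b-x_c$ is invertible on $V$.) When $v$ is just before a hole $a$ we write $I_a$. In particular $I=I_o$ is the usual $I$-function
\[
I=q^{p/\h}\sum_{x\ge0}q^x\,
\frac{\prod_j\prod_{0\le m<d_jx}(d_jp+(d_jx-m)\h)}{\prod_i\prod_{0\le m<w_ix}(w_ip+(w_ix-m)\h)}\,\one_x .
\]
Each $I_a$ is $[a]$ plus a combination of later holes. We refer to this as triangularity. It implies that every element of $V$ is uniquely a sum $\sum\lambda_aI_a$.

Let $F_h\subseteq V$ consist of the sums $\sum_{h(a)\le h}\lambda_aI_a$, and let $W_h$ consist of the sums $\sum_{h(a)\ge h}\lambda_a[a]$. Then $\b W_h\subseteq W_h$, and by triangularity
\begin{equation}\label{split}
V=F_h\oplus W_{h+1}.
\end{equation}
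For a hole $b$, define a linear form on $V$ by
\[
\ell_b(f)=\sum_{x\le x_b}\Res_{t=0}\ f_x(t)\prod_{c\le b,\ x_c\ge x}(t+x-x_c)^{-\eps_c}.
\]

\begin{lemma}\label{filt} $ $

\noindent(1) $\ell_b(I_v)=0$ if $b<v$ or $h(b)>h(v)$, and $\ell_b(I_v)=1$ if $b>v$ and $h(b)=h(v)$.

\noindent(2) $F_h$ is the common kernel of the $\ell_b$ with $h(b)>h$.

\noindent(3) $I_v\in F_{h(v)}$ for every cut $v$, and $\b F_h\subseteq F_{h+1}$.

\noindent(4) $I_v\equiv I_b$ modulo $F_{h(v)-1}$, where $b$ is the first hole after $v$ of height $h(v)$. If there is no such hole, $I_v\in F_{h(v)-1}$.
\end{lemma}

\begin{proof}
If $b<v$, no term of $\ell_b(I_v)$ has a pole. If $b>v$, then $\ell_b(I_v)$ is the sum of all finite residues of
\[
\prod_{v<c\le b}(s-x_c)^{-\eps_c}.
\]
This is a monic rational function of degree $h(v)-h(b)-1$, which proves (1).

By (1), $F_h$ lies in the common kernel. Suppose that $f=\sum\lambda_aI_a\notin F_h$, and let $b$ be the first hole with $h(b)>h$ and $\lambda_b\ne0$. Then (1) gives $\ell_b(f)=\lambda_b\ne0$. This proves (2). Statements (3) and (4) follow from (1), (2) and \eqref{step}.
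\end{proof}

\noindent{\em 2. The Birkhoff factorization}

By \eqref{split} there is a unique element
\[
E_a\in F_{h(a)}\cap\big([a]+W_{h(a)+1}\big).
\]
It is $I_a$ plus a combination of later $I_b$ of height at most $h(a)$. The space $F_h\cap W_h$ is a complement of $F_{h-1}$ in $F_h$. It consists of the sums $\sum_{h(b)=h}\lambda_bE_b$, and in such a sum $\lambda_b$ is the coefficient of $[b]$.

\begin{proposition}\label{prob} For every hole $a$ and every cut $v$,
\begin{align*}
(\b-x_a)E_a&=\sum_{b>a,\ h(b)=h(a)+1}\pi(a,b)E_b,\\
I_v&\equiv\sum_{b>v,\ h(b)=h(v)}\rho(v,b)E_b\quad\text{modulo }F_{h(v)-1}.
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{filt}, $(\b-x_a)E_a\in F_{h(a)+1}\cap W_{h(a)+1}$ and $I_v\in F_{h(v)}$. So both formulae hold with certain coefficients $\pi'$ and $\rho'$. Explicitly, $\pi'(a,b)$ is the coefficient of $[b]$ in $(\b-x_a)E_a$. Similarly $\rho'(v,b)$ is the coefficient of $[b]$ in the second component of $I_v\in F_{h(v)-1}\oplus W_{h(v)}$.

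All these constructions, and Lemma \ref{filt}, make sense for any finite word of holes and particles in which no particle has the position of a hole. One takes the symbols $[a]$ as a basis of $V$, and lets $\b$ act as $x+t$. By triangularity, $\pi'(a,b)$ can be computed in the segment from $a$ to $b$, and $\rho'(v,b)$ in the segment from $v$ to $b$. We prove $\pi'=\pi$ and $\rho'=\rho$ for all such finite words, by induction on the number of particles. If there are none, the word is $ab$ or $b$ respectively, and all four numbers are $1$.

Otherwise choose any particle $\zeta$. We treat its position $z$ as a variable, keeping fixed the order of the letters and the set of factors in each $(I_v)_x$. Assume first that there are holes on both sides of $\zeta$. Let $c,c'$ be the nearest ones, at positions $x,y$.

\smallskip\noindent{\it Dependence on $z$.}
Call a family of vectors \emph{admissible} if its coefficients at holes before $\zeta$ are constant, and those at holes after $\zeta$ are affine functions of $z$. Every $I_v$ is admissible, and it is constant if $v>\zeta$. To decompose an admissible family according to \eqref{split}, we eliminate coefficients from left to right. We first subtract constant multiples of the $I_e$ with $e<\zeta$, and then affine multiples of the constant vectors $I_e$ with $e>\zeta$. Hence both components are admissible. In particular $E_a$, which is a component of $[a]$, is admissible. It follows that $\pi'$ and $\rho'$ are affine in $z$. Each of them is therefore
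\begin{equation}\label{mean}
\frac{y-z}{y-x}\,(\text{its value at }z=x)+\frac{z-x}{y-x}\,(\text{its value at }z=y).
\end{equation}
Deleting $\zeta$ together with $c$ or $c'$ does not change the heights of the other holes.

\smallskip\noindent{\it The value at $z=y$.}
Let $V^+$ belong to the word with $\zeta$ and $c'$ deleted. The inclusion $V^+\to V$, $[e]\mapsto[e]$, commutes with $\b$, since $c'$ is the first hole at $y$. It sends $I_v$ to $I_v$ for every cut before $\zeta$ or after $c'$. Indeed, for a cut before $\zeta$, the factor belonging to $\zeta$ equals $t$ at the position $y$, and cancels the factor belonging to $c'$ at later positions. The inclusion therefore respects both filtrations, and sends $E_e$ to $E_e$. So $\pi'$ and $\rho'$ vanish if $b=c'$, and otherwise they take their values for the shorter word.

\smallskip\noindent{\it The value at $z=x$.}
Let $V^-$ belong to the word with $c$ and $\zeta$ deleted. The projection $V\to V^-$ which kills $[c]$ commutes with $\b$, since $c$ is the last hole at $x$. The factors belonging to $c$ and $\zeta$ now cancel, so the projection sends $I_v$ to $I_v$ for every cut before $c$ or after $\zeta$. In particular it sends $I_c$ to the series of a cut of height $h(c)$, and this lies in $F_{h(c)}$ by Lemma \ref{filt}(3). The projection therefore respects both filtrations. It sends $E_e$ to $E_e$ for $e\ne c$, and it sends $E_c$ into $F_{h(c)}\cap W_{h(c)+1}=0$. So $\pi'$ vanishes if $a=c$, and in all other cases $\pi'$ and $\rho'$ take their values for the shorter word.

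\smallskip
Thus \eqref{mean} is exactly one step of the parking process.

It remains to treat a particle with no hole to its left, which occurs only for $\rho'$. Suppose that $m$ particles precede the first hole $c'$. Then $h(v)=h(c')+m$, and by \eqref{step} $I_v$ is obtained by applying a monic polynomial in $\b$ of degree $m$ to $I_{c'}$. The filtrations do not depend on $z$, and by Lemma \ref{filt}(3) neither does $I_v$ modulo $F_{h(v)-1}$. So we may put $z=y$, which is again the rule of the process.
\end{proof}

\noindent{\em 3. The D-module, its grading and its pairing}

Let $D^\h$ be the ring generated by $\h\b$ over $\C[q^{\pm1/l},\h]$, and let $\calM=D^\h/D^\h T$. For a hole $a$ put
\[
\tilde P_a=\kappa(x_a)^{-1}q^{-x_a}\h^{h(a)}E_a ,
\]
so that $\tilde P_{a+1}=\tilde P_a$.

\begin{proposition}\label{module}
Let $\iota>0$. The map $P\mapsto P\cdot I$ identifies $\calM[\h^{-1}]$ with the free $\C[q^{\pm1/l},\h^{\pm1}]$-module on the $\tilde P_a$, $0\le x_a<1$. The element $\tilde P_{(x,\nu)}$ has the degree of $\one_xp^\nu$. In this basis the matrix of $\h\b$ is independent of $\h$, and it is the matrix described in Theorem \ref{main}(1). It is self-adjoint for the Poincar\'e pairing of $A$, which therefore defines a flat pairing on $\calM[\h^{-1}]$.
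\end{proposition}

\begin{proof}
Let $\calM'$ be the span of all $I_v$ over $\C[q^{\pm1/l},\h^{\pm1}]$. As $\iota>0$, only finitely many holes after a given cut have height below a given bound. Hence Lemma \ref{filt}(3) shows that $\calM'$ is stable under $\b$ and is spanned by the $\tilde P_a$. These are independent, since $\tilde P_{(x,\nu)}=q^{p/\h}(\one_xp^\nu+O(q^{1/l}))$.

From \eqref{step} and $I_{o+1}=Q\h^{-\iota}I$ we obtain $T\cdot I=0$. For a hole $a$ in $[0,1)$, the same relation gives
\[
\prod_{\substack{o<c<a\\ c\text{ a particle}}}(\b-x_c)\,I_a\in\C[\b]I,\qquad
\prod_{\substack{a\le c<o+1\\ c\text{ a hole}}}(\b-x_c)\,I_a\in\C[\b]I_{o+1}.
\]
The two polynomials in $\b$ are coprime, so $I$ generates $\calM'$. Thus $\calM[\h^{-1}]\to\calM'$ is a surjection of free modules of the same rank, hence an isomorphism.

The degrees come from Lemma \ref{sym}, as $V$ is homogeneous of degree zero. The matrix comes from Proposition \ref{prob}. By Lemma \ref{sym}(3), self-adjointness amounts to $\pi(a,b)=\pi(b^*,a^*)$, and this is the reflection symmetry of the process.
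\end{proof}

\section{Comparison with Gromov--Witten theory}\label{gw}

Let $\theta_i,\theta^i$ be dual bases of $H$, and let
\[
S_\sigma\alpha=\alpha+\sum_{k,m,i}\frac{q^k}{m!}
\Big\langle\alpha,\sigma,\dots,\sigma,\frac{\theta_i}{\h-\psi}\Big\rangle_{0,m+2,k}\theta^i .
\]
Here $\sigma$ is an $H$-valued power series without constant term, in $q^{1/l}$ and possibly other variables. We use the following standard facts (see \cite{Ts} and Appendix B of \cite{CCIT}). The inverse of $S_\sigma(\h)$ is the adjoint of $S_\sigma(-\h)$. We have
\begin{equation}\label{qde}
\h\b\,(q^{p/\h}S_\sigma y)=q^{p/\h}S_\sigma\big(\h\b y+(p+\b\sigma)\circ_\sigma y\big),
\end{equation}
and likewise, without the term $p$, for derivatives in the other variables. Finally, each formal point of Givental's cone reducing to $\h\cdot1$ has the form $\h S_\sigma y$, where $y$ is a power series with coefficients in $H[\h]$. The tangent space there is the image under $S_\sigma$ of all such series, and it determines $\sigma$. (We have reversed the usual sign of $\h$ on the cone.)

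We also use $0^+$-stable quasimaps \cite{CCK}, for the presentation of $X$ by its affine cone. Zhou's theorem (Theorem 1.12.2 of \cite{Zh}) says that $\h$ times their big $J$-function lies on the cone. Its value at the origin is $q^{-p/\h}I$ (\cite{Wa}, \cite{We}). Differentiation at the origin gives tangent vectors of the form $\alpha+O(\h^{-1})$. Hence, for the series $\sigma=\sigma(q)$ belonging to the point $\h q^{-p/\h}I$, the operator $S=S_\sigma$ is given by two-pointed quasimap invariants:
\begin{equation}\label{quasi}
S\alpha=\alpha+\sum_{k>0,\ i}q^k\Big\langle\alpha,\frac{\theta_i}{\h-\psi}\Big\rangle^{0^+}_{0,2,k}\theta^i .
\end{equation}
We put $\calT=q^{p/\h}S\big(H[\h](\!(q^{1/l})\!)\big)$. By \eqref{qde} this is stable under $\h\b$.

As Heath and Shoemaker observed \cite{HS}, convexity is not an issue for two-pointed quasimaps, because their domains are chains. Let $C$ be a chain of twisted rational curves with end markings $y_1,y_2$. If a line bundle $L$ has positive degree on each component, then
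\begin{equation}\label{chain}
H^1(C,L(-y_1-y_2))=0 .
\end{equation}
This follows from Serre duality, as $\omega_C(y_1+y_2)$ has degree zero on each component. In particular $H^1(C,L)=0$, and $H^0(C,L)$ maps onto $H^0(L|_{y_1})\oplus H^0(L|_{y_2})$.

\begin{lemma}\label{prim}
$S$ is the identity on $A^\perp$, and it preserves $A$.
\end{lemma}

\begin{proof}
Let $Y$ be the stack of two-pointed quasimaps of degree $k>0$ to $\P(w)$, with markings in the sectors $\P_x,\P_{x'}$. Let $L$ be the pullback of $\mathcal O(1)$. By \eqref{chain}, $Y$ is smooth, and the spaces $\bigoplus_jH^0(L^{d_j})$ form a vector bundle $\mathcal E$. The $g_j$ define a section of $\mathcal E$. Its localized Euler class is the virtual class of the quasimaps to $X$.

Again by \eqref{chain}, evaluation at the markings maps $\mathcal E$ onto the pullback of the bundle whose section cuts out $X_x\times X_{x'}$ in $\P_x\times\P_{x'}$. This map is compatible with the sections. Let $K$ be its kernel. Then the pushforward to $X_x\times X_{x'}$ of $\psi^m$ times the virtual class is the restriction of the class $\ev_*(\psi^me(K))$ on $\P_x\times\P_{x'}$. It therefore lies in $A\otimes A$, and the lemma follows from \eqref{quasi}.
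\end{proof}

\begin{lemma}\label{graph}
$\h^{h(a)}I_a\in\calT$ for every hole $a$.
\end{lemma}

\begin{proof}
By translation and \eqref{step} we may assume $a=(\xi,0)$ with $\xi\ge0$. We adapt the graph space argument of \cite{CK}, \cite{CCK} by imposing orders of vanishing.

Consider quasimaps of degree $k$ to $\P(w)$ with a component $C_0$ parametrized by $\P^1$, and with one marking, lying over $\infty$. The domain is $C_0$ followed by a chain, possibly empty, attached over $\infty$. Let $Y_\xi$ be the closed substack where each coordinate $z_i$ vanishes to order at least $\up{w_i\xi}$ at $0\in C_0$. It is proper. On it, $L$ has degree at least $\xi$ on $C_0$, and $g_j(z)$ vanishes at $0$ to order at least $\up{d_j\xi}$.

For $m\ge1$ put $L_m=L^m(-\up{m\xi}\cdot0)$. Then $L_m(0)$ has positive degree on every component, so $H^1(L_m)=0$ by \eqref{chain}. Hence $Y_\xi$ is smooth, and the $g_j(z)$ form a section of the vector bundle $\bigoplus_jH^0(L_{d_j})$. Its localized Euler class is equivariant for the rotation of $\P^1$, with parameter $\h$. Integrate $\ev^*\alpha$ against this class, for $\alpha\in H$, and sum over $k$ with weight $q^k$. The result has coefficients which are polynomial in $\h$.

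We compute it by localization. For $\xi=0$ this is the standard calculation. On a fixed component, $C_0$ has some degree $x$, concentrated in a base point at $0$. This component contributes the $q^x$-term of $q^{-p/\h}I$, the chain contributes a term of \eqref{quasi}, and the total is $(q^{-p/\h}I,\,S(-\h)\alpha)$.

For general $\xi$ the fixed components are just those with $x\ge\xi$. The deformation space loses the Taylor coefficients of $z_i$ at $0$ of order $m<w_i\xi$, whose weights are $w_ip+(w_ix-m)\h$. The obstruction space loses the corresponding coefficients of the $g_j$. All these weights are moving, because $x\ge\xi$. So the virtual classes of the fixed components are unchanged, and their contributions are multiplied by
\[
\frac{\prod_i\prod_{0\le m<w_i\xi}(w_ip+(w_ix-m)\h)}{\prod_j\prod_{0\le m<d_j\xi}(d_jp+(d_jx-m)\h)}
=\frac{\h^{h(a)}}{\kappa(\xi)}\prod_{0\le y<\xi}(t+x-y)^{u(y)} .
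\]
The total is therefore $\kappa(\xi)^{-1}(q^{-p/\h}\h^{h(a)}I_a,\,S(-\h)\alpha)$. As $\alpha$ is arbitrary, $S^{-1}q^{-p/\h}\h^{h(a)}I_a$ contains no negative powers of $\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{graph}, $\h^hF_h\subseteq\calT$. By definition $\h^{h(a)}E_a=q^{p/\h}(\phi_a+O(\h^{-1}))$, while $S=1+O(\h^{-1})$. Hence
\begin{equation}\label{flat}
\h^{h(a)}E_a=q^{p/\h}S\phi_a .
\end{equation}
Apply $\h(\b-x_a)$ to both sides. Proposition \ref{prob} and \eqref{qde} give
\[
(p+\b\sigma)\circ_\sigma\phi_a=\sum_b\pi(a,b)\phi_b .
\]
For $a=o$ this says that $\b\sigma=\b\tau$. Thus $\sigma=\tau$, and (1) follows.

For $f=\sum\lambda_bE_b\in F_h$, put $\bar f=\sum_{h(b)=h}\lambda_b\phi_b$. By \eqref{flat} this is the value at $\h=0$ of $S^{-1}q^{-p/\h}\h^hf$. The element $\b f\in F_{h+1}$ then satisfies $\overline{\b f}=\tilde p\circ\bar f$. By Proposition \ref{prob}, $\bar I_a=B_a$. So (2) follows from \eqref{step} and Lemma \ref{filt}(4).

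For $\alpha\in A^\perp$ we have $q^{p/\h}S\alpha=\alpha$ by Lemma \ref{prim}, so (3) follows from \eqref{qde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We use an extended GIT presentation, as in \cite{Wa} and \cite{JSZ}. Assume first that $\nu_a=\nu_b=0$.

\smallskip\noindent{\it The extended $I$-function.}
Let $(\C^*)^3$ act on $z_i$ with weight $(w_i,-\up{w_ix_a},-\up{w_ix_b})$, and on two new variables $y_1,y_2$ with weights $(0,1,0)$, $(0,0,1)$. For the character $(1,1,1)$ the semistable locus is $\{z\ne0,\ y_1y_2\ne0\}$, and the quotient is $\P(w)$. If $g$ is the equation of $X$, then $X$ is now defined by the polynomial
\[
\tilde g=y_1^{-\up{dx_a}}y_2^{-\up{dx_b}}\,
g\big(\dots,\,z_i\,y_1^{\up{w_ix_a}}y_2^{\up{w_ix_b}},\,\dots\big).
\]
Since $dg\ne0$ along $X_{x_a}$, some monomial of $g$ has at most one factor $z_i$ with $w_ix_a\notin\Z$. Hence $y_1$ does not divide $\tilde g$, and similarly $y_2$ does not. As $g$ is irreducible, so is $\tilde g$.

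Wang's theorem (Theorem 1.1 of \cite{Wa}) therefore applies. In this situation it says that $\h J$ lies on the cone, where
\[
J=\sum_{x\ge0}\ \sum_{k_1,k_2\ge0}\frac{q^x\eta_1^{k_1}\eta_2^{k_2}}{k_1!\,k_2!\,\h^{k_1+k_2}}\,
\frac{\Pi_d}{\prod_i\Pi_{w_i}}\,[Z].
\]
Here, with $n_w=k_1\up{wx_a}+k_2\up{wx_b}$,
\[
\Pi_w=\prod_{n_w\le m<wx}(wp+(wx-m)\h)\Big/\prod_{wx<m<n_w}(wp+(wx-m)\h).
\]
The class $[Z]\in H^*(X_x)$ is that of the subspace of $\P_x$ where the $z_i$ with $w_ix<n_{w_i}$ vanish, cut by the localized Euler class of $g$ if $dx\in\Z$ and $dx\ge n_d$. (In the other cases this subspace already lies in $X$.)

Pairing with powers of $p$ shows that the ambient component of $[Z]$ is $\one_x$ times $\prod w_ip$, taken over the coordinates which are set to zero, and divided by $dp$ if $dx\in\Z$ and $dx<n_d$. The total exponent of $p$ is nonnegative when $X_x\neq\emptyset$, because $g|_{\P_x}\ne0$ if $dx\in\Z$. These are precisely the factors $m=wx$ missing from the $\Pi_w$.

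Write $\b_k=\b/\b\eta_k$, and evaluate at $\eta=0$. For $(k_1,k_2)=(1,0)$, the class $[Z]$ is $\one_x$ if $x\ge x_a$ and is zero otherwise. Hence
\[
\kappa(x_a)\,q^{p/\h}\h\b_1J=\h^{h(a)}I_a ,
\]
and similarly for $b$. For $(k_1,k_2)=(1,1)$, the ambient component of $\kappa(x_a)\kappa(x_b)q^{p/\h}\h^2\b_1\b_2J$ is $\h^{h(a)+h(b)}f$, where
\[
f=R(\b)I,\qquad
R(s)=\frac{\prod_i\prod_{0\le m<n_{w_i}}(s-m/w_i)}{\prod_{0\le m<n_d}(s-m/d)} .
\]
By the preceding paragraph $R$ has no pole at the position of a hole, so $f\in V$.

\smallskip\noindent{\it The product.}
Write $J=S_\sigma y$ with $\sigma=\sigma(q,\eta)$. At $\eta=0$ we have $\sigma=\tau$, and also $y=1$, because $I=E_o$ in the Fano case. By \eqref{qde}, the values of $S^{-1}\h\b_kJ$ and $S^{-1}\h^2\b_1\b_2J$ at $\eta=\h=0$ are $\b_k\sigma$ and $\b_1\sigma\circ\b_2\sigma$. Thus $\kappa(x_a)\b_1\sigma=B_a$ and $\kappa(x_b)\b_2\sigma=B_b$. By Lemma \ref{prim}, $\h^{h(a)+h(b)}f\in\calT$. Expanding $f$ in the $E_e$ and using \eqref{flat}, we conclude that $f\in F_{h(a)+h(b)}$, and that $\bar f$ is the ambient component of $B_a\circ B_b$.

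For general holes we have $B_{(x,\nu)}=\tilde p^{\,\nu}\circ B_{(x,0)}$. This proves the first assertion. By the Frobenius property it also lets us replace $a,b,c$ by the first holes at their positions, provided that we replace $f$ by $\b^\nu R(\b)I$, where $\nu=\nu_a+\nu_b+\nu_c$. We do this now.

\smallskip\noindent{\it The pairing.}
Let $e$ be a hole with $h(e)+h(c)=N$. By Lemma \ref{sym},
\[
(B_e,B_c)=\delta\sum_{e\le e'\le c^*,\ h(e')=h(e)}\rho(e,e')\,\rho(c,e'^*).
\]
If $e>c^*$ the sum is empty. Otherwise exactly one hole survives in the segment from $e$ to $c^*$. No particle passes the survivor, so the survivor has height $h(e)$, and the two sides evolve independently. The term belonging to $e'$ is thus the probability that $e'$ is the survivor, and the sum is $1$. In both cases $(B_e,B_c)=\delta\,\ell_{c^*}(I_e)$, by Lemma \ref{filt}(1). By linearity,
\[
(\bar f,B_c)=\delta\,\ell_{c^*}(f)
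=\delta\sum_{\substack{0\le x\le-x_c\\u(x)>0}}\Res_{s=x}\ s^\nu R(s)\prod_{0\le y\le-x_c}(s-y)^{-u(y)} .
\]
If $x_c\le0$, the function here is $s^\nu G_d/\prod G_{w_i}$, and it has no poles at the positions of other holes. If $x_c>0$, the sum is empty, and $G_d/\prod G_{w_i}=R\prod_{-x_c<y<0}(s-y)^{u(y)}$ has no pole at the position of any hole. This proves the formula.
\end{proof}

The proof also gives the primitive component of $B_a\circ B_b$. For $\nu_a=\nu_b=0$, it is the coefficient of $\h^0$ in the primitive component of $\kappa(x_a)\kappa(x_b)\h^2\b_1\b_2J|_{\eta=0}$, by Lemma \ref{prim}. Otherwise it is zero, by Theorem \ref{main}.

\section{Hypersurfaces and the small cell}\label{hyper}

We now return to the setting of section 5 of \cite{GS}. Thus $X$ is a Fano hypersurface of degree $d\ge2$, with $w_0=1$, and $d$ is prime to every $w_i$. The last condition says that no cancellation occurs except at $0$.

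The procedure of \cite{GS} starts from the basis of $\calM$ given, up to nonzero constants, by
\[
P_a=q^{-x_a}\prod_{\substack{o\le c<a\\ c\text{ a hole}}}\h(\b-x_c),\qquad 0\le x_a<1 .
\]
Its Step 1 passes to a basis $\hat P_a$ in which the matrix of $\h\b$ is independent of $\h$. It uses the unique such gauge transformation which is homogeneous, polynomial in $q^{1/l}$ and $\h$, and equal to the identity at $q=0$. Step 2 looks for a diagonal matrix $\gamma$ of powers of $\h$ such that the degrees of the basis $\hat P\gamma^{-1}$ are symmetric about $N/2$; this is (H1). Hypothesis (H2) asks for a basis in which the pairing is constant. Hypothesis (H3) asks that the final basis $\tilde P$ satisfy
\begin{equation}\label{H3}
\hat P\gamma^{-1}=\tilde P\,L,
\end{equation}
where $L$ is an invertible polynomial loop in $\h^{-1}$, defined near $q^{1/l}=0$.

By Proposition \ref{module} and \eqref{flat}, our $\tilde P_a$ form the basis that is wanted, and the flat pairing is constant in this basis. It remains to decide (H1) and (H3). Let $n(a)$ be the number of particles between $o$ and $a$.

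\begin{theorem}\label{cell}
Hypothesis (H1) always holds, with $\gamma=\diag(\h^{n(a)})$. The basis $\tilde P$ satisfies (H3) for some $\gamma$ if and only if all $w_i=1$ or $d<2\max w_i$.
\end{theorem}

\begin{proof}
If all $w_i=1$, then $n(a)=0$ and $P_a\cdot I=\h^{h(a)}I_a$. So $\hat P=\tilde P$ by the uniqueness in Step 1. From now on let $w=\max w_i>1$.

The operators $q^{x_a}P_a$ involve only integral powers of $q$. By uniqueness, so do the $q^{x_a}\hat P_a$. Thus $q^{x_a}(\hat P_a-P_a)$ is a combination of terms $\h^mq^{x_b+k}P_b$ with $m\ge0$, $k\in\Z$ and $x_b+k>x_a$. Here $k<0$ is impossible because $x_b<1$, and $k=0$ is excluded by homogeneity. By \eqref{step} it follows that $q^{x_a}\hat P_a\cdot I=\h^{h(a)+n(a)}f_a$, where $f_a\in V$ is, up to a nonzero constant,
\[
\prod_{\substack{o<c<a\\c\text{ a particle}}}(\b-x_c)\,I_a\ +\ (\text{terms at positions}\ge1).
\]
Write $f_a=\sum_{b\ge a}\lambda_{ba}E_b$. This sum is finite by Proposition \ref{module}, and $\lambda_{aa}\ne0$. We obtain
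\begin{equation}\label{L}
\h^{-n(a)}\hat P_a=\sum_{b\ge a}\lambda_{ba}\,\kappa(x_b)\,q^{x_b-x_a}\,\h^{h(a)-h(b)}\,\tilde P_b .
\end{equation}
The left side has the degree of $\tilde P_a$, which proves (H1).

At $q=0$ the matrix in \eqref{L} is triangular, with nonzero constants on the diagonal. So \eqref{H3} forces $\gamma=\diag(\h^{n(a)})$, and then $L$ is this matrix. Its determinant is a unit of $\C[q^{\pm1/l},\h^{\pm1}]$ with a nonzero constant value at $q=0$, so it is constant. Thus (H3) holds exactly when no positive power of $\h$ occurs in \eqref{L}.

We claim that this happens exactly when no two particles are adjacent in the word. If none are, then $h(b)\ge h(a)$ for all holes $b\ge a$, and the claim is clear. Suppose that two are adjacent. The gap between the last hole of $[0,1)$ and $1$ is the reflection of the gap which follows $0$, and these gaps are different because $w>1$. We can therefore find consecutive holes $a<b$, both in $[0,1)$, with at least two particles between them. Then $h(b)<h(a)$, so $[b]$ does not occur in $E_a$. Hence $\lambda_{ba}$ is the coefficient of $[b]$ in $f_a$. This is a product of nonzero factors, so a positive power of $\h$ occurs. The claim is proved.

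Finally, as $w$ does not divide $d$, the coordinate point of a variable $z$ of weight $w$ lies on $X$. By quasismoothness $g$ contains a monomial $z^mz'$, where $z'$ is another variable, of weight $w'$ say. Since $w'\ne d$ we have $m\ge1$, so $d\ge3$. Also $d\ne2w$.

If $d>2w$, there is no hole in $(0,2/d]$, so the particles at $1/d$ and $2/d$ are adjacent. If $d<2w$, then $m=1$ and $d=w+w'$. Hence
\[
\dn{wj/d}+\dn{w'j/d}=j-1\qquad(0<j<d),
\]
so there is a hole between $j/d$ and $(j+1)/d$ for $1\le j\le d-2$. In this case no two particles are adjacent.
\end{proof}

\begin{example} $X^5\subseteq\P(1,1,1,1,2)$

For the surface of Example \ref{corti} we have $3<2\cdot2$ and $\gamma=\diag(1,1,1,\h)$, as found in \cite{GS}. For the present terminal Fano threefold $\gamma=\diag(1,1,1,1,\h^2)$, and $\tilde P$ does not satisfy (H3). The pairing of \cite{GS} also needs to be modified here. It is defined by a coordinate functional, and vanishes on the pair $1,(\h\b)^4$, whereas the flat pairing of Proposition \ref{module} takes the value $\delta Q$.

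Theorem \ref{main} applies nevertheless. We have $Q=5^5q/4$. Moving the particles in the order $\frac35,\frac45,\frac25,\frac15$, we find
\[
\pi(o,o+1)=\tfrac45\cdot\tfrac15\cdot\tfrac35\cdot\tfrac45=\tfrac{48}{625},
\]
so $\tilde p=p+60q$. By Corollary \ref{jordan}, small quantum multiplication by $p$ has the simple eigenvalue $Q-60q$, and its other eigenvalue $-60q$ has two Jordan blocks on $A$. \qed
\end{example}

\end{document}
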